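\documentclass{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Gb}{\Gamma_{\bullet}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cDC}{\mathcal{DC}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Preq}{\mathrm{Preq}}
\newcommand{\Red}{\mathrm{Red}}

\begin{document}

\title[Invariant differential characters on Lie groupoids]
{Invariant differential characters of all degrees on Lie groupoids}
\author{Claude}
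\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify equivariant circle bundles and higher gerbes with invariant
connections by differential characters, for all Lie group actions and for Lie
groupoids with an invariance structure. Prequantization commutes with
reduction, singular or not. We also construct a Cartan model for every proper
differentiable stack.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

Lerman and Malkin \cite{LM} proved two theorems about a Lie group $G$ acting
on a manifold $M$. The first identifies equivariant circle bundles with
invariant connections, as a category, with invariant differential cocycles of
degree two. The second says that this identification commutes with reduction
along a stable submanifold on which the moment map vanishes. We extend these
theorems to all degrees, to Lie groupoids, and to arbitrary stable subsets. We
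then ask when invariant connections exist, and answer this for proper
groupoids.

\subsection{Invariance on a groupoid}
A Lie groupoid $M\leftleftarrows\Gamma$ does not determine which connections
are invariant. For instance, every coordinate on the real line presents its
pair groupoid as the groupoid of a translation action, and the invariant
connections depend on the coordinate. The extra datum supplied by an action is
the form $dg\,g^{-1}$ on $G\times M$. We axiomatize it as an
\emph{invariance structure} $(L,\theta)$: an equivariant subsheaf $L$ of the
dual Lie algebroid, together with a multiplicative form
$\theta:t^*L\to\Omega^1_\Gamma$ (Definition \ref{InvDef}). The basic examples
are:
\begin{itemize}
\item $L=0$, on any groupoid, which leads to basic connections;
\item $L=\g^*$ and $\theta=dg\,g^{-1}$, which leads to $G$-invariant connections;
\item any multiplicative distribution $\ker\theta\subset T\Gamma$, integrable
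or not.
\end{itemize}

Give weight two to the components of $\theta$ and weight one to the remaining
$1$-forms. Let $F^n$ consist of the forms of weight at least $n$ on the nerve
$\Gb$. For $n\geq1$ we replace the Deligne complex by
\[
\Z_\theta(n)=\bigl(\Z\to\Omega^0\to\Omega^1/F^n\to\cdots\to\Omega^{n-1}/F^n\bigr).
\]
Its $n$-cocycles on $\Gb$ form a higher groupoid $\cB^n_\theta$. We call the
objects \emph{bundles of degree $n$ with invariant connection}. They are circle
bundles for $n=2$ and gerbes for $n=3$.

\subsection{Prequantization}
An invariance structure also determines a commutative differential graded
algebra $\Omega_\theta$ of \emph{Cartan forms}, and an explicit chain map $J$
from $\Omega_\theta$ to the de Rham complex of $\Gb$. A Cartan form of degree
$n$ is a sum
\[
\omega=\omega_0+\mu_1+\mu_2+\cdots,\qquad
\mu_k\in\Omega^{n-2k}(M;\Sym^kL),
\]
and we call the $\mu_k$ its \emph{moments}. For an action, $\Omega_\theta$ is
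the classical Cartan complex. Let $\cDC^n_\theta$ be the higher groupoid of
triples $(c,h,\omega)$, where $c$ is an integral singular $n$-cocycle on $\Gb$,
$h$ is a real $(n-1)$-cochain, $\omega$ is a closed Cartan $n$-form, and the
coboundary of $h$ is $J\omega-c$. We write $B\Gamma$ for the classifying space
and $Z_k(\Gb)$ for the group of smooth singular $k$-cycles.

\begin{theorem}\label{ThmA}
Let $\Gamma$ be a Lie groupoid with an invariance structure, and let $n\geq1$.
\begin{enumerate}
\item There is an equivalence $\Preq:\cDC^n_\theta\to\cB^n_\theta$.
\item The group $\widehat H^n_\theta$ of isomorphism classes in $\cB^n_\theta$
is the group of pairs $(\omega,\Psi)$, where $\omega$ is a closed Cartan
$n$-form, $\Psi:Z_{n-1}(\Gb)\to\R/\Z$ is a homomorphism, and
\[
\Psi(\partial\sigma)=\int_\sigma J\omega \mod\Z
\]
for every $n$-chain $\sigma$. The character $\Psi$ determines $\omega$.
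\item A closed Cartan form $\omega$ occurs if and only if $J\omega$ has integral
periods. The classes with given $\omega$ then form a torsor under
$H^{n-1}(B\Gamma;\R/\Z)$. For $1\leq i\leq n$ one has
$\pi_i\cB^n_\theta\cong H^{n-1-i}(B\Gamma;\R/\Z)$.
\end{enumerate}
\end{theorem}

No compactness or properness is assumed. The first main theorem of \cite{LM} is
the case of an action groupoid and $n=2$.

\subsection{Reduction}
Let $N\subset M$ be any $\Gamma$-stable subset. A \emph{plot} of $N$ is a smooth
map from a manifold to $M$ with image in $N$. Plots give a meaning to the
quotient stack $[N/\Gamma]$, and to forms, chains and bundles on it. We say that
the moments of $\omega$ \emph{vanish on $N$} if every plot of $N$ pulls them back
to zero. In degree two, $N$ may be the whole zero level of the moment map,
however singular. Let $\cB^n_{\theta,N}$ and $\cDC^n_{\theta,N}$ be the full
subgroupoids on which the moments vanish on $N$.

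\begin{theorem}\label{ThmB}
For every stable subset $N$ there is a diagram, commutative up to homotopy,
whose rows are equivalences:
\[
\xymatrix{
\cDC^n_{\theta,N}\ar[r]^{\Preq}\ar[d]_{\mathrm{restriction}}&
\cB^n_{\theta,N}\ar[d]^{\Red}\\
\cDC^n([N/\Gamma])\ar[r]^{\Preq}&\cB^n([N/\Gamma]).}
\]
The bottom row concerns ordinary connections. On isomorphism classes, $\Red$ is
the map $(\omega,\Psi)\mapsto(\omega_0|_N,\Psi|_N)$.

If $N$ is a submanifold, the restriction of a bundle to $N$ descends to
$[N/\Gamma]$ if and only if its moments vanish on $N$. The descent is then
unique up to a contractible choice, and is given by $\Red$.
\end{theorem}

\subsection{Proper groupoids}
For a compact group, every equivariant class is realized by a bundle with
invariant connection, because the Cartan complex computes equivariant
cohomology. Call $(L,\theta)$ \emph{faithful} if, for every $x\in M$, the stalk
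$L_x$ maps onto the dual of the isotropy Lie algebra at $x$. Let
$\Omega^k_{\theta,\Z}$ denote the closed Cartan $k$-forms with integral periods.

\begin{theorem}\label{ThmC}
Let $\Gamma$ be a proper Lie groupoid.
\begin{enumerate}
\item If $(L,\theta)$ is faithful, then $J$ induces a ring isomorphism
$H^\bullet(\Omega_\theta)\cong H^\bullet(B\Gamma;\R)$, and for all $n\geq 1$
there is an exact sequence
\[
0\to\Omega^{n-1}_\theta/\Omega^{n-1}_{\theta,\Z}\to\widehat H^n_\theta
\to H^n(B\Gamma;\Z)\to0 .
\]
\item If $(L,\theta)$ is not faithful, the last map fails to be onto for $n=4$
over some stable open subset.
\item $\Gamma$ is Morita equivalent to a groupoid that carries a faithful
invariance structure.
\end{enumerate}
\end{theorem}

Thus every proper differentiable stack has a Cartan model, with no regularity
assumption. The model depends on choices, though its cohomology does not.
Statement (3) becomes false if one insists on the given groupoid, and also if
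one insists that $L$ be a vector bundle (Subsection \ref{Sharp}).

\subsection{Structure of the paper}
Section \ref{SecInv} introduces Cartan forms and compares them with the weight
filtration. This comparison, Theorem \ref{Comparison}, carries most of the
argument. Sections \ref{SecPreq}, \ref{SecRed} and \ref{SecProper} prove
Theorems \ref{ThmA}, \ref{ThmB} and \ref{ThmC} respectively. Section
\ref{SecEx} contains examples.

\subsection{Previous results}
The cochain model of differential characters \cite{CS} is due to Hopkins and
Singer \cite{HS}. For $L=0$ and degree two see \cite{LM0}. Gomi \cite{Gomi}
defined equivariant Deligne cohomology in all degrees by discarding all forms
that involve $\theta$. This agrees with our definition for $n\leq2$, but loses
information about the moments afterwards. His reduction of gerbes
\cite{GomiRed} requires a choice.

The closest results are those of K\"ubel and Thom \cite{KT} and of Redden
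\cite{Red}. For compact $G$ they construct groups in all degrees that fit into
the exact sequences given by Theorems \ref{ThmA}(3) and \ref{ThmC}(1). Park and
Redden \cite{PR} show, again for compact $G$, that the group of degree three
classifies equivariant gerbes with connection. These constructions rest on
Getzler's complex \cite{Getz} and on the stack of $G$-bundles with connection
\cite{FH}. They make sense for noncompact $G$ too, but they need a global
action. For actions, what Theorem \ref{ThmA} adds is the identification, for
every $G$ and $n$, with Deligne cocycles on the nerve subject to explicit
vanishing conditions. The bottom row of Theorem \ref{ThmB} is an instance of the
general formalism of \cite{BNV}; we give a direct proof.

Kochan and \v{S}evera \cite[7.5.2]{KS} suggested that the cohomology of proper
groupoids should have a model of Cartan type; see also \cite{AC}.
Kraasch-Tarnowsky \cite{Kra} constructed one for regular proper groupoids.
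Accornero, de Melo and Struchiner \cite{AMS} develop Chern--Weil theory for
Cartan connections, which is our case $L=A^*$, and record that the search for a
general model was still open. Behrend \cite{Beh} treated flat Cartan
connections, and Huang \cite{Hua} assembles the Cartan models of slices by
sheaf-theoretic methods.

Several tools below are borrowed. The algebra $W$ follows the description of
the Weil algebra in \cite{FH}. The map $J$ is the simplicial Chern--Weil
construction of \cite{BSS,Dup}. Lemma \ref{Acyclic} is a variant of the
simplicial argument of Bott \cite{Bott}.

\section{Invariance structures and moments}\label{SecInv}

\subsection{Notation}
Manifolds are Hausdorff and second countable, and their components may have
different dimensions. We identify a vector bundle with its sheaf of sections.
Pull-backs and tensor products of sheaves of $C^\infty$-modules are taken over
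$C^\infty$. Such sheaves are acyclic, so taking global sections preserves
exactness.

A point of $\Gamma_p$ is a string of arrows
$x_0\leftarrow x_1\leftarrow\cdots\leftarrow x_p$. Let $v_i:\Gamma_p\to M$ be
the $i$-th vertex and $g_{ij}:\Gamma_p\to\Gamma$ the arrow from $x_j$ to $x_i$.
The face $\partial_i$ omits $x_i$, so $\partial_0=s$ and $\partial_1=t$ on
$\Gamma_1$. For a complex $K$ of presheaves on the nerve, $K(\Gb)$ is the total
complex of global sections. Its differential is $D=\delta+(-1)^pd$, where
$\delta=\sum(-1)^i\partial_i^*$.

Let $A=\ker ds|_M$ be the Lie algebroid, $\rho=dt$ its anchor, and
$\g_x=\ker\rho_x$. Given a path $\gamma$ in $s^{-1}(x_i)$ starting at the unit,
we can move the $i$-th vertex by replacing $g_{il}$ with $\gamma g_{il}$ for all
$l\neq i$. Differentiating gives a map $j_i:v_i^*A\to T\Gamma_p$. The maps $j_l$
with $l\neq i$ parametrize $\ker dv_i$. Hence there are exact sequences
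\begin{equation}\label{Cotangent}
0\to v_i^*\Omega^1_M\to\Omega^1_{\Gamma_p}
\xrightarrow{(j_l^*)}\bigoplus_{l\neq i}v_l^*A^*\to0 .
\end{equation}

\subsection{The weight filtration}
An \emph{equivariant sheaf} is a sheaf $L$ of $C^\infty_M$-modules with an
isomorphism $s^*L\cong t^*L$ satisfying the cocycle condition. The sheaves
$v_i^*L$ on $\Gamma_p$ are then identified, and we write $L_p$ for any of them.

\begin{definition}\label{InvDef}
An \emph{invariance structure} is an equivariant sheaf $L$ with a linear map
$\theta:t^*L\to\Omega^1_\Gamma$ such that:
\begin{itemize}
\item[(a)] the maps $\theta_{ij}=g_{ij}^*\theta:L_p\to\Omega^1_{\Gamma_p}$
satisfy $\theta_{ik}=\theta_{ij}+\theta_{jk}$;
\item[(b)] the map $L\to A^*$, obtained by evaluating $\theta$ on $A$,
identifies every stalk of $L$ with a direct summand of the stalk of $A^*$.
\end{itemize}
\end{definition}

It is enough to check (a) for $(i,j,k)=(0,1,2)$ on $\Gamma_2$. By (b), the
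stalks of $L$ are free of finite rank. If $L$ is a vector bundle, $\theta$ is a
pointwise surjective multiplicative form with values in $L^*$. Such forms
correspond to multiplicative distributions \cite{CSS}. Other sheaves are needed
only for Theorem \ref{ThmC}(3).

By (a), for $l\neq i$ the map $j_l^*\theta_{li}$ is the inclusion
$v_l^*L\subset v_l^*A^*$, and $j_k^*\theta_{li}=0$ for $k\neq l,i$. Fix $i$ and a
basis $\ell^\alpha$ of a stalk of $L_p$. It follows that the forms
$\theta_{li}(\ell^\alpha)$, $l\neq i$, are linearly independent along the fibres
of $v_i$. In particular they are part of a local coframe.

Let $I_p\subset\Omega_{\Gamma_p}$ be the ideal generated by the images of the
$\theta_{ij}$. Put
\[
F^n\Omega^m_{\Gamma_p}=I_p^{\,n-m}\cap\Omega^m_{\Gamma_p},
\]
where a nonpositive power of an ideal is the whole algebra. The $F^n$ are
preserved by the simplicial maps. They are also preserved by $d$, since
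$dI^k\subset I^{k-1}$. No integrability of $\ker\theta$ is needed for this.

\subsection{Cartan forms}
Let $W_p$ be the sheaf of commutative differential graded algebras over
$\Omega_{\Gamma_p}$ freely generated by a $C^\infty$-linear map
$a_0:L_p\to W^1_p$. In a basis $\ell^\alpha$ of a stalk of $L_p$, the stalk of
$W_p$ is $\Omega[a^\alpha,da^\alpha]$. Here $a^\alpha=a_0(\ell^\alpha)$ and
$da^\alpha$ are free generators of degrees one and two. One should think of
$a_0$ as a universal connection at the vertex $x_0$.

Put $a_i=a_0+\theta_{0i}$. An order-preserving map $f:[p]\to[q]$ acts by
pull-back on forms and by $a_i\mapsto a_{f(i)}$. By (a), this makes $W$ a
cosimplicial algebra.

\begin{definition}
The algebra of \emph{Cartan forms} is
$\Omega_\theta=\ker\bigl(\delta:W_0(M)\to W_1(\Gamma)\bigr)$.
\end{definition}

All the vertex maps send a Cartan form $\omega$ to the same section of $W_p$,
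which we still call $\omega$.

For any sheaf $Q$ of $C^\infty_M$-modules put $V_p(Q)=\bigoplus_{i=0}^pv_i^*Q$.
This is cosimplicial: $f$ sends the $i$-th summand to the $f(i)$-th one.

\begin{lemma}\label{Acyclic}
Let $\mathcal{M}$ be a cosimplicial sheaf of $C^\infty$-modules on $\Gb$. For
$k\geq1$, the global sections of $\Lambda^kV(Q)\otimes\mathcal{M}$ form a
$\delta$-acyclic complex.
\end{lemma}

\begin{proof}
For an order-preserving $\epsilon:[p]\to\{0,1\}$, let $h_\epsilon$ multiply the
$i$-th summand of $V_p(Q)$ by $\epsilon(i)$. Then
$h_\epsilon f_*=f_*h_{\epsilon f}$. So the maps $\Lambda^kh_\epsilon\otimes1$
form a cosimplicial homotopy between zero and the identity. A cosimplicial
homotopy induces a chain homotopy.
\end{proof}

Let $\cI_p\subset W_p$ be the ideal generated by the images of
$a_0,\dots,a_p$. It contains $I_p$, and it is not closed under $d$. On a stalk,
the elements $a_i(\ell^\alpha)$ are part of a system of free generators of $W_p$
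over $C^\infty$. Multiplication therefore gives cosimplicial isomorphisms
\[
\Lambda^kV(L)\otimes W/\cI\;\cong\;\cI^k/\cI^{k+1}.
\]
Since $\cI^{m+1}\cap W^m=0$, Lemma \ref{Acyclic} shows that
\begin{equation}\label{IdealAcyclic}
(\cI^k\cap W^m)(\Gb)\ \text{ is $\delta$-acyclic for all $k\geq1$ and all $m$.}
\end{equation}

In particular, Cartan forms can be computed modulo $\cI$. We have
\begin{equation}\label{ModI}
W_p/\cI_p=(\Omega_{\Gamma_p}/I_p)\otimes\Sym\,L_p ,
\end{equation}
where $\ell\in L_p$ stands for the class of $d(a_0\ell)$. So a Cartan $m$-form is
the same as a sum $\omega_0+\mu_1+\mu_2+\cdots$, with $\mu_k$ a section of
$\Omega_M^{m-2k}\otimes\Sym^kL$, subject to one condition. Viewed as a polynomial
in $\xi=da_0$, it must satisfy
\[
(s^*\omega)(\xi+d\theta)\equiv(t^*\omega)(\xi)\mod I_1 .
\]
The term $d\theta$ is the curvature of the distribution $\ker\theta$.

\subsection{From Cartan forms to the nerve}
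Let $\tau_0,\dots,\tau_p$ be the barycentric coordinates on $\Delta^p$. The
substitution $a_i\mapsto\sum_j\tau_j\theta_{ji}$ defines a map of differential
graded algebras from $W_p$ to forms on $\Delta^p\times\Gamma_p$. For
$\omega\in\Omega^m_\theta$, let $J_p\omega\in\Omega^{m-p}(\Gamma_p)$ be the
integral over $\Delta^p$ of the image of $\omega$, with the $d\tau_j$ written on
the left.

These images are compatible with the face maps. By Stokes' theorem,
$J=(J_p)$ is therefore a chain map $\Omega_\theta\to\Omega(\Gb)$. Each $d\tau_j$
comes multiplied by a component of $\theta$, so $J_p\omega\in I_p^{\,p}$. Thus
$J\omega\in F^m$.

\begin{theorem}\label{Comparison}
For every $n\geq0$, the map $J:\Omega_\theta^{\geq n}\to F^n\Omega(\Gb)$ induces
isomorphisms on $H^k$ for $k\leq n$. It is a quasi-isomorphism if
$H^p(W^m(\Gb),\delta)=0$ for all $p>0$ and all $m$.
\end{theorem}

\begin{proof}
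Put $\widetilde F^nW^m=\cI^{n-m}\cap W^m$, and consider the inclusions
\begin{equation}\label{Zigzag}
F^n\Omega(\Gb)\longrightarrow\widetilde F^nW(\Gb)\longleftarrow W^{\geq n}(\Gb).
\end{equation}

On a stalk, $W_p=\Omega\otimes_\R\bigoplus_l\mathrm{Kos}_l$, where
$\mathrm{Kos}_l$ is spanned by the monomials of length $l$ in the $a^\alpha$ and
$da^\alpha$. Both kinds of generator have weight two. Hence
\[
\widetilde F^nW_p=\bigoplus_l F^{n-2l}\Omega\otimes_\R\mathrm{Kos}_l
\]
as complexes. The Koszul complex $\mathrm{Kos}_l$ is acyclic for $l>0$. So the
first arrow in \eqref{Zigzag} is a quasi-isomorphism on each $\Gamma_p$, and
hence on total complexes.

The cokernel of the second arrow has rows $(\cI^{n-m}\cap W^m)(\Gb)$ with
$m<n$. These are acyclic by \eqref{IdealAcyclic}. So the second arrow is a
quasi-isomorphism as well.

Next we compare $J$ with the inclusion
$\Omega_\theta^{\geq n}\subset W^{\geq n}(\Gb)$. Let $u$ be the coordinate on
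$[0,1]$. The substitution
\[
a_i\mapsto a_i-u\sum_j\tau_ja_j
\]
defines a map of differential graded algebras from $W_p$ to the tensor product
of $W_p$ with the polynomial forms on $[0,1]\times\Delta^p$. It is compatible
with faces. At $u=0$ it is the identity, and at $u=1$ it is the substitution
that defines $J$. Apply it to $\omega\in\Omega^m_\theta$, integrate over $[0,1]$
and then over $\Delta^p$, and call the result $\mathsf{h}_p\omega$. Stokes'
theorem gives
\[
J\omega-\omega=D\mathsf{h}\omega+\mathsf{h}d\omega .
\]
Each of $du,d\tau_1,\dots,d\tau_p$ comes multiplied by an element of $\cI$.
Therefore $\mathsf{h}_p\omega\in\cI^{p+1}\cap W^{m-p-1}\subset\widetilde F^mW$.
So $J$ and the inclusion are homotopic as maps into $\widetilde F^nW(\Gb)$.

It remains to examine that inclusion. The complex $W^{\geq n}(\Gb)$ vanishes in
degrees below $n$, and its $n$-cocycles are exactly the closed Cartan $n$-forms.
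This proves the first claim. Under the vanishing hypothesis, the inclusion is a
quasi-isomorphism on each row, which proves the second.
\end{proof}

\subsection{Action groupoids}
Let $\Gamma=G\times M$ with $s(g,x)=x$ and $t(g,x)=gx$, and let $L=\g^*$ and
$\theta=dg\,g^{-1}$. Then $d\theta\in I_1$, so
$\Omega_\theta=(\Sym\,\g^*\otimes\Omega(M))^G$.

To find the differential, write a Cartan form in $W_0$ as
$\omega'+\sum a^\alpha\omega_\alpha+\cdots$, where $\omega'$ and $\omega_\alpha$
involve no $a$'s. In the equation $s^*\omega=t^*\omega$ put $a_0=0$ and $g=e$,
and compare the terms linear in $dg$. This gives
$\omega_\alpha=i_{\varepsilon_\alpha}\omega'$, where $\varepsilon_X$ is the
vector field of $X\in\g$. So the differential is $d+i_{\varepsilon_\xi}$.

A closed Cartan $2$-form is thus an invariant closed $2$-form $\omega_0$ with an
equivariant map $\mu:M\to\g^*$ such that
$i_{\varepsilon_X}\omega_0=-\langle d\mu,X\rangle$. One finds
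\[
J(\omega_0+\mu)=(\omega_0,\,-\langle t^*\mu,dg\,g^{-1}\rangle,\,0).
\]
Up to the sign convention for $\delta$, this is the form used in \cite{LM}.

\section{Prequantization}\label{SecPreq}

\subsection{Complexes and higher groupoids}
For a cochain complex $K$, let $\cH^n(K)$ be the simplicial abelian group
associated by the Dold--Kan correspondence with $\tau_{\leq n}K$. Its objects are
the $n$-cocycles, its morphisms are given by $(n-1)$-cochains, and so on. Thus
$\pi_i\cH^n(K)=H^{n-i}(K)$. We call a chain map an \emph{$n$-equivalence} if it
is bijective on $H^k$ for $k\leq n$. Such a map induces an equivalence on
$\cH^n$.

Given chain maps $P\to Q\leftarrow S$, let $[P\to Q\leftarrow S]$ be the complex
with terms $P^k\times Q^{k-1}\times S^k$ and differential
\[
(c,h,\omega)\mapsto(dc,\ \omega-c-dh,\ d\omega).
\]
By the five lemma, compatible $n$-equivalences of the three entries induce an
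$n$-equivalence of these complexes.

A smooth singular simplex will mean a germ along $\Delta^q$ of a smooth map
defined on the affine span of $\Delta^q$. Let $C_R$ be the presheaf of smooth
singular cochains with coefficients in $R$. Integration and the inclusion of
constants give stalkwise quasi-isomorphisms $\Omega\to C_\R$ and $\Z\to C_\Z$.
The complex $C_R(\Gb)$ computes $H^\bullet(B\Gamma;R)$.

For a complex $K$ of presheaves on a manifold $X$, let $\cR K(X)$ be the global
sections of the Godement resolution of its sheafification. This is functorial in
$(X,K)$. The map $K(X)\to\cR K(X)$ is a quasi-isomorphism when $K=C_R$, and when
the terms of $K$ are sheaves of $C^\infty$-modules. Put $\bR K=(\cR K)(\Gb)$.

\subsection{Bundles and cocycles}
Let $S$ be the space of closed Cartan $n$-forms, placed in degree $n$ and mapped
to forms and cochains by $J$. We define
\[
\cB^n_\theta=\cH^n\bigl(\bR\,\Z_\theta(n)\bigr),\qquad
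\cDC^n_\theta=\cH^n\bigl[C_\Z(\Gb)\to C_\R(\Gb)\leftarrow S\bigr].
\]
Since $I_0=0$, the restriction of $\Z_\theta(n)$ to $M$ is the usual Deligne
complex $\Z(n)$. So an object of $\cB^n_\theta$ is a bundle with connection on
$M$, together with descent data that preserve the connection modulo $F^n$.

For $n=2$ the complex is quasi-isomorphic to
$\underline{S^1}\to\Omega^1/I$, shifted by one. An object is an equivariant
circle bundle with a connection whose two pull-backs to $\Gamma$ differ by a form
in $I_1$. For an action, this says that the connection is $G$-invariant.

For $n=3$ we have $F^3\Omega^1=0$ and $F^3\Omega^2=I\cap\Omega^2$. An object is
an equivariant gerbe with an equivariant connective structure, and with a curving
whose two pull-backs to $\Gamma$ differ by a form in $I_1$.

\begin{proof}[Proof of Theorem \ref{ThmA}(1)]
Consider the chain maps
\begin{equation}\label{Chain}
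\begin{aligned}
\bigl[C_\Z(\Gb)\to C_\R(\Gb)\leftarrow S\bigr]
&\longrightarrow\bigl[\bR C_\Z\to\bR C_\R\leftarrow S\bigr]\\
&\longleftarrow\bigl[\bR\Z\to\bR\Omega\leftarrow S\bigr]\\
&\longrightarrow\bigl[\bR\Z\to\bR(\Omega/F^n)\leftarrow0\bigr].
\end{aligned}
\end{equation}
The last complex is $\bR\,\Z_\theta(n)$, up to signs. The first two maps are
quasi-isomorphisms entry by entry.

The third map factors through $[\bR\Z\to\bR\Omega\leftarrow\bR F^n]$. The first
factor is an $n$-equivalence by Theorem \ref{Comparison}. The second is a
quasi-isomorphism, because $\bR(\Omega/F^n)$ is the quotient of $\bR\Omega$ by
$\bR F^n$.

Applying $\cH^n$ gives three equivalences. We let $\Preq$ be their composite,
with the middle one inverted.
\end{proof}

We call a cocycle of the third complex in \eqref{Chain} a \emph{normal form} of
the corresponding bundle. Its $S$-component is the \emph{curvature}. Every bundle
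has a normal form, unique up to a contractible choice.

\subsection{Holonomy}\label{Holonomy}
We now pass from cocycles to characters, following \cite{CS,HS}.

\begin{proof}[Proof of Theorem \ref{ThmA}(2) and (3)]
Send a cocycle $(c,h,\omega)$ to $(\omega,\Psi)$, where $\Psi$ is the
restriction of $h$ to cycles, taken modulo $\Z$. Coboundaries go to zero. The
relation between $\Psi$ and $\omega$ follows from $Dh=J\omega-c$.

The cycles are a free direct summand of the chains. So any $\Psi$ is induced by
a real cochain $h$. If $(\omega,\Psi)$ satisfies the relation, then
$c=J\omega-Dh$ is an integral cocycle. This proves surjectivity.

Suppose $(\omega,\Psi)=0$. Then $h$ agrees on cycles with an integral cochain
$b$, so $h=b+De$ for some real cochain $e$. Hence $(c,h,0)$ is the coboundary of
$(-b,-e,0)$. This proves injectivity.

Suppose only that $\Psi=0$. Then each $J_p\omega$ has an integer integral over
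every simplex. For $p<n$ this forces $J_p\omega=0$, and $J_n\omega=0$ by weight.
So $\omega=0$ by Theorem \ref{Comparison}.

A closed $\omega$ extends to a cocycle exactly when $[J\omega]$ is integral. The
subcomplex with $\omega=0$ is $[C_\Z(\Gb)\to C_\R(\Gb)\leftarrow0]$, whose $k$-th
cohomology is $H^{k-1}(B\Gamma;\R/\Z)$. It agrees with the whole complex in
degrees below $n$. This gives (3).
\end{proof}

\section{Reduction}\label{SecRed}

\subsection{Bundles on a singular quotient}
Let $N\subset M$ be stable, and put $N_p=v_0^{-1}(N)\subset\Gamma_p$. A simplex
of $N_p$ is a germ of a plot along $\Delta^q$. A form on $N_p$ is a family of
forms on the domains of plots, compatible with pull-back. Let $S'$ be the space
of closed $n$-forms on $N$ annihilated by $\delta$, placed in degree $n$.

For a complex $K$ of presheaves on the category of manifolds, let $K[N]$ be the
total complex of
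\[
\prod_{U_0\to\cdots\to U_r\to N_p}K^q(U_0),\qquad p,q,r\geq0 .
\]
The product runs over strings of maps of plots. This is the standard model for
the homotopy limit of $K$ over the plots of $N_\bullet$. Put
$\bR_NK=(\cR K)[N]$. Bundles with connection and differential cocycles on the
stack $[N/\Gamma]$ are defined by
\[
\cB^n([N/\Gamma])=\cH^n\bigl(\bR_N\Z(n)\bigr),\quad
\cDC^n([N/\Gamma])=\cH^n\bigl[C_\Z(N_\bullet)\to C_\R(N_\bullet)\leftarrow S'\bigr].
\]
If $N$ is a submanifold, each $N_p$ has a terminal plot. We then recover the
definitions of Section \ref{SecPreq} for the restricted groupoid and $L=0$.

\begin{lemma}\label{Plots}
The maps $C_R(N_\bullet)\to\bR_NC_R$ and $S'\to\bR_N\Omega^{\geq n}$ are
$n$-equivalences.
\end{lemma}

\begin{proof}
In both targets we may drop $\cR$. The complex $\Omega^{\geq n}[N]$ vanishes
below degree $n$, and its $n$-cocycles form $S'$. This proves the second claim.

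For the first, fix $p$ and $q$. The complex in the $r$-direction is the cochain
complex of the category of pairs consisting of a plot $U\to N_p$ and a
$q$-simplex of $U$. This category is a disjoint union, indexed by the
$q$-simplices $\sigma$ of $N_p$.

Each piece is cofiltered. Indeed, a representative of $\sigma$ on a small enough
neighbourhood of $\Delta^q$ maps to any finite set of objects, and equalizes any
two parallel arrows. So each piece has contractible nerve. The cohomology in the
$r$-direction is therefore $C^q_R(N_p)$, concentrated at $r=0$.
\end{proof}

Now form the chain \eqref{Chain} with $N_\bullet$, $\bR_N$, $S'$ and
$\Omega^{\geq n}$ in place of $\Gb$, $\bR$, $S$ and $F^n$. By Lemma \ref{Plots}
it consists of $n$-equivalences. This defines the bottom row in Theorem
\ref{ThmB}. As in Subsection \ref{Holonomy}, isomorphism classes on $[N/\Gamma]$
correspond to pairs consisting of a form in $S'$ and a compatible character.

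\subsection{Vanishing of the moments}
The next lemma does for all degrees what ``invariant and horizontal implies
basic'' does for degree two.

\begin{lemma}\label{Basic}
Let $\omega$ be a closed Cartan $n$-form whose moments vanish on $N$. Then
$J\omega|_{N_\bullet}=(\omega_0|_N,0,0,\dots)$. In particular
$\omega_0|_N\in S'$.
\end{lemma}

\begin{proof}
Let $\phi:U\to N$ be a plot. Near a point of $U$, choose a basis $\ell^\alpha$ of
the corresponding stalk of $L$. Write the pull-back of $\omega\in W_0(M)$ as a
polynomial $w(a,da)$ with coefficients in $\Omega_U$. We claim that
$w=\phi^*\omega_0$.

Let $U'=\Gamma\times_{s,\phi}U$, with projections $\gamma:U'\to\Gamma$ and
$\pi:U'\to U$. Since $N$ is stable, $t\gamma$ is a plot of $N$. Put
$\vartheta^\alpha=\gamma^*\theta(\ell^\alpha)$. Pull back the equation
$s^*\omega=t^*\omega$ along $\gamma$, and then set $a_0=0$ and $da_0=\xi$. The
moments vanish on the plot $t\gamma$, so we obtain
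\[
(\pi^*w)(\vartheta,\ \xi+d\vartheta)=(t\gamma)^*\omega_0 .
\]
The right side does not depend on $\xi$. The $\vartheta^\alpha$ are linearly
independent along the fibres of the submersion $\pi$. It follows that $w$ does
not involve $da$.

So $w=\sum_Kw_Ka^K$, a sum over subsets $K$ of the basis. The terms of $dw$ that
involve $da$ are $\pm w_K\,d(a^K)$ with $K\neq\emptyset$, and these $d(a^K)$ are
linearly independent over $\Omega_U$. Since $dw=0$, we get $w_K=0$ for
$K\neq\emptyset$. This proves the claim.

Apply the claim to $v_0\psi$, where $\psi$ is a plot of $N_p$. It shows that the
integrand defining $\psi^*J_p\omega$ contains no $d\tau_j$. So
$\psi^*J_p\omega=0$ for $p\geq1$. The last assertion follows from $DJ\omega=0$.
\end{proof}

\subsection{The reduction functor}
Let $S_N\subset S$ consist of the forms whose moments vanish on $N$. If we replace
$S$ by $S_N$ in \eqref{Chain}, the first three complexes compute full subgroupoids
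equivalent to $\cDC^n_{\theta,N}$ and $\cB^n_{\theta,N}$.

By Lemma \ref{Basic}, a normal form with curvature in $S_N$ restricts on plots to
a cocycle of $[\bR_N\Z\to\bR_N\Omega\leftarrow S']$. This is a normal form of a
bundle with connection on $[N/\Gamma]$. We define $\Red$ by this restriction.
Singular cochains play no part in the definition.

\begin{proof}[Proof of Theorem \ref{ThmB}]
By Lemma \ref{Basic}, restriction maps the first three complexes of
\eqref{Chain}, formed with $S_N$, to their counterparts on $N$. The two resulting
squares commute strictly. This gives the diagram, and with it the formula on
isomorphism classes.

Now let $i:N\to M$ be a submanifold. The restricted groupoid has Lie algebroid
$A|_N$, so it inherits an invariance structure. The quotient map
$\Z(n)\to\Z_\theta(n)$ gives a functor $q^*$ from $\cB^n([N/\Gamma])$ to the
bundles with invariant connection on $N$.

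On normal forms, $q^*$ is induced by the inclusion of $S'$ into the closed Cartan
$n$-forms on $N$. By Lemma \ref{Basic}, the image of this inclusion consists
exactly of the forms with zero moments. The two complexes of normal forms agree
in degrees below $n$. Hence $q^*$ is fully faithful, and its essential image
consists of the bundles with zero moments. Finally, $q^*\Red\simeq i^*$, because
both functors restrict the normal form.
\end{proof}

\section{Proper groupoids}\label{SecProper}

In this section $\Gamma$ is proper. We use two standard facts.

The first is averaging \cite[Proposition 1]{Cra}. There are a left Haar system
$\lambda$ and a function $\chi\geq0$ on $M$ such that $t$ is proper on the
support of $\chi\circ s$, and $\int_{t^{-1}(x)}\chi(sg)\,d\lambda(g)=1$ for all
$x$. For cochains with values in a representation, the operator
\[
(\mathsf{k}c)(g_1,\dots,g_{p-1})=
(-1)^p\int c(g_1,\dots,g_{p-1},g)\,\chi(sg)\,d\lambda(g)
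\]
satisfies $\delta\mathsf{k}+\mathsf{k}\delta=1$ in positive degrees.

The second is linearization, due to Weinstein and Zung; see \cite{CSt}. Every
$x\in M$ has a stable open neighbourhood $U$ such that the restricted groupoid
$\Gamma_U$ is Morita equivalent to the action of the compact isotropy group $G_x$
on a ball in a representation. The point $x$ corresponds to the origin.

\subsection{The Cartan model}
Put $Q=A^*/L$, a sheaf with free stalks. By Nakayama's lemma, $(L,\theta)$ is
faithful if and only if $\rho^*:\Omega^1_M\to Q$ is onto. Assume this, and let
$\nu$ be the kernel of $\rho^*$.

\begin{proposition}\label{Vanishing}
The sheaf $\nu$ is equivariant, and $H^p(W^m(\Gb),\delta)=0$ for $p>0$. The space
$\Omega_\theta^m$ has a natural finite filtration whose quotients are the spaces
of invariant sections of $\Lambda^j\nu\otimes\Sym^kL$, with $j+2k=m$.
\end{proposition}

\begin{proof}
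By \eqref{IdealAcyclic} we may replace $W$ by $W/\cI$. Let $\bar\Omega_p$ be the
degree one part of $\Omega_{\Gamma_p}/I_p$, and filter \eqref{ModI} by polynomial
degree. Since $da_i=da_0+d\theta_{0i}$, the filtration is cosimplicial. Its
quotients are $\Lambda^j\bar\Omega\otimes\Sym^kL$, with the standard cosimplicial
structure.

The maps $j_i^*$ induce $\kappa:\bar\Omega_p\to V_p(Q)$. This map is
cosimplicial. Indeed, for $f:[p]\to[q]$, moving the vertex $l$ of a point of
$\Gamma_q$ moves exactly the vertices in $f^{-1}(l)$ of its image in $\Gamma_p$.

On $v_i^*\Omega^1_M$, the map $\kappa$ is $\rho^*$ followed by the inclusion of
the $i$-th summand. So $\kappa$ is onto. Dividing \eqref{Cotangent} by the images
of the $\theta_{li}$ gives exact sequences
\[
0\to v_i^*\Omega^1_M\to\bar\Omega_p\to\bigoplus_{l\neq i}v_l^*Q\to0 .
\]
Hence $\ker\kappa=v_i^*\nu$ for every $i$. These identifications make $\nu$
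equivariant, and we obtain a stalkwise split cosimplicial exact sequence
\[
0\to\nu_p\to\bar\Omega_p\to V_p(Q)\to0 .
\]

It follows that $\Lambda^j\bar\Omega\otimes\Sym^kL$ has a finite filtration with
quotients
\[
\Lambda^lV(Q)\otimes\Lambda^{j-l}\nu\otimes\Sym^kL .
\]
Those with $l\geq1$ are acyclic by Lemma \ref{Acyclic}. For $l=0$ we get the
cochains with values in the equivariant sheaf
$\mathcal{F}=\Lambda^j\nu\otimes\Sym^kL$.

Stalkwise, $\mathcal{F}$ is a direct summand of the vector bundle
$\Omega^j_M\otimes\Sym^kA^*$, so the integral defining $\mathsf{k}$ makes sense.
Locally on $\Gamma_{p-1}$, a partition of unity writes the integrand as a finite
sum of pulled-back sections of $\mathcal{F}$, multiplied by properly supported
functions. So $\mathsf{k}c$ takes values in $\mathcal{F}$, and integration
commutes with the equivariant structure. The identity
$\delta\mathsf{k}+\mathsf{k}\delta=1$ therefore holds as usual. The cohomology
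consists of the invariant sections in degree zero, and both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}(1)]
By Proposition \ref{Vanishing} and Theorem \ref{Comparison} with $n=0$, the map
$J:\Omega_\theta\to\Omega(\Gb)$ is a quasi-isomorphism. It is multiplicative on
cohomology, because the maps \eqref{Zigzag} for $n=0$ and the inclusion
$\Omega_\theta\subset W(\Gb)$ are algebra maps.

Given an integral cocycle $c$, we can thus solve $J\omega-c=Dh$ with $\omega$
closed. So every class $[c]$ occurs.

Suppose a cocycle $(c,h,\omega)$ has $[c]=0$. After adding a coboundary we may
assume $c=0$. Then $J\omega=Dh$, so $\omega=d\beta$ and $h-J\beta$ is closed.
Adding a closed Cartan form to $\beta$, we can make $h-J\beta$ exact. So the
class is that of
\[
\alpha(\beta)=(0,J\beta,d\beta).
\]
Finally, $\alpha(\beta)$ is a coboundary exactly when
$\beta\in\Omega^{n-1}_{\theta,\Z}$.
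\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}(2)]
Suppose that the image $\mathfrak{l}$ of $L_x$ in $\g_x^*$ is a proper subspace.
Choose $U$ as in the linearization theorem, and put $G=G_x$. Then restriction
$H^4(B\Gamma_U;\Z)\to H^4(BG;\Z)$ is bijective.

By multiplicativity, the restriction of $\theta$ to $G$ is the composite of
$dg\,g^{-1}$ with an equivariant map from the fibre of $L$ at $x$ to $\g_x^*$. So
restriction maps $\Omega_\theta^4$ into the invariant elements of
$\Sym^2\mathfrak{l}$, and it commutes with $J$.

By part (1) for $G$ acting on a point, $J$ identifies $(\Sym^2\g_x^*)^G$ with
$H^4(BG;\R)$. This space is spanned by integral classes. It contains a positive
definite quadratic form, and such a form does not lie in $\Sym^2\mathfrak{l}$.
Hence some integral class on $B\Gamma_U$ has no Cartan representative.
\end{proof}

\subsection{Existence of faithful structures}
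Local faithful structures need not agree on overlaps. We make no attempt to match
them. Instead we extend each of them by zero and take the direct sum, after
enlarging the atlas to make room.

\begin{proof}[Proof of Theorem \ref{ThmC}(3)]
Let $U$ be as in the linearization theorem. The Morita equivalence is given by a
principal $G_x$-bundle $P\to U$ with a commuting free action of $\Gamma_U$. The
adjoint bundle $E$ of $P$ is a representation of $\Gamma_U$.

Choose any connection on $P$. Its two pull-backs to $\Gamma_U$ are connections on
$s^*P\cong t^*P$. Their difference is a multiplicative $1$-form with values in
$t^*E$. On an isotropy Lie algebra $\g_y$, this form is, up to sign, the
derivative of the injective homomorphism $G_y\to\mathrm{Aut}(P_y)$. So it is
injective there.

The orbit space is paracompact. We therefore obtain a locally finite cover of $M$
by stable open sets $U_\alpha$, carrying representations $E_\alpha$ and
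multiplicative $E_\alpha$-valued forms $\theta_\alpha$ that are injective on the
isotropy Lie algebras.

Cover $M$ by countably many relatively compact open sets $O_j$. Each $O_j$ meets
finitely many $U_\alpha$. For each of those, choose sections $e_{\alpha k}$,
$1\leq k\leq r_{j\alpha}$, that span $E_\alpha$ over $O_j\cap U_\alpha$. Let
\[
Y=\coprod_j\Bigl(O_j\times\prod_\alpha\R^{r_{j\alpha}}\Bigr),
\]
with coordinates $y_{\alpha k}$ on the Euclidean factors, and let $\pi:Y\to M$ be
the projection. The groupoid $\Gamma'=Y\times_M\Gamma\times_MY$ is Morita
equivalent to $\Gamma$. Over $\pi^{-1}U_\alpha$ put
\[
b_\alpha=\sum_ke_{\alpha k}\,dy_{\alpha k},\qquad
\theta'_\alpha=\pi^*\theta_\alpha+t^*b_\alpha-s^*b_\alpha .
\]
The form $\theta'_\alpha$ is multiplicative. It agrees with $\theta_\alpha$ on
isotropy Lie algebras, since $ds$ and $dt$ vanish on them.

Let $\iota_\alpha:\pi^{-1}U_\alpha\to Y$ be the inclusion, and let
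$(\iota_\alpha)_!$ denote extension by zero. Put
\[
L=\bigoplus_\alpha(\iota_\alpha)_!\,\pi^*E_\alpha^*,\qquad
\theta=\bigoplus_\alpha\theta'_\alpha .
\]
Extension by zero commutes with pull-back. So $L$ is equivariant, and $\theta$ is
well defined and satisfies (a).

The stalk $L_y$ is the sum of the stalks of $\pi^*E_\alpha^*$ over those $\alpha$
with $\pi(y)\in U_\alpha$. The vector $\partial/\partial y_{\alpha k}$ in the
first factor of $\Gamma'$ lies in the Lie algebroid of $\Gamma'$. The form
$\theta'_\alpha$ sends it to $e_{\alpha k}$, and the other $\theta'_\beta$ send it
to zero. So the fibre of the Lie algebroid at $y$ maps onto the sum of these
$E_\alpha$, which proves (b). The structure is faithful because the $U_\alpha$
cover $M$.
\end{proof}

\subsection{The image of reduction}
In the proper case, the only obstruction to reversing a reduction is topological.

\begin{corollary}\label{Image}
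Let $(L,\theta)$ be faithful and let $i:N\to M$ be a closed stable submanifold. A
bundle with connection on $[N/\Gamma]$ is a reduction if and only if its class in
$H^n(B\Gamma_N;\Z)$ extends to $B\Gamma$.
\end{corollary}

\begin{proof}
Necessity is clear. For sufficiency, we first show that every Cartan form on $N$
extends to $M$. By Proposition \ref{Vanishing}, it is enough to extend invariant
sections of $\Lambda^j\nu\otimes\Sym^kL$. The map from $i^*\nu$ to the
corresponding sheaf of $N$ is onto, because $\rho$ is tangent to $N$. So such a
section extends to $M$. Applying $1-\mathsf{k}\delta$ makes the extension
invariant and does not change it on $N$.

Now let $z$ be a bundle on $[N/\Gamma]$ whose class extends to $c$. By Theorem
\ref{ThmC}(1), there is $x\in\widehat H^n_\theta$ with class $c$, and
$q^*z-i^*x=\alpha(\beta)$ for some Cartan form $\beta$ on $N$. Extend $\beta$ to
$\tilde\beta$. Then $x+\alpha(\tilde\beta)$ restricts to $q^*z$. By Theorem
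\ref{ThmB}, its moments vanish on $N$ and its reduction is $z$.
\end{proof}

\section{Examples}\label{SecEx}

\subsection{Example: a noncompact group}
Let $G=SL_2(\R)$ act on a point. Then $\Omega_\theta=\R[\det]$ and
$H^\bullet(BG;\Z)=\Z[e]$, with $e$ of degree two. Restriction to $SO(2)$ shows
that $J(\det^k)$ represents a nonzero multiple of $e^{2k}$. By Theorem \ref{ThmA},
\[
\widehat H^n_\theta\cong
\begin{cases}
\R/\Z & n\text{ odd},\\
\Z & n\equiv0 \pmod 4,\\
0 & n\equiv2 \pmod 4 .
\end{cases}
\]
No odd power of $e$ is the class of a bundle with invariant connection. So
properness cannot be dropped from Theorem \ref{ThmC}(1).

\subsection{Example: a nonintegrable distribution}
Let $M\to X$ be a surjective submersion, and let $\Gamma\to M\times_XM$ be a
central extension by $S^1$, that is, a bundle gerbe on $X$. A multiplicative
connection $\theta$ on it is a faithful invariance structure, with $L$ the trivial
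line bundle.

Choose a curving $B\in\Omega^2(M)$ with $d\theta=\delta B$. Let
$\eta\in\Omega^3(X)$ be the form that pulls back to $dB$. Then $u=da_0-B$ is a
Cartan form. Here $\nu$ is the pull-back of $T^*X$, so Proposition
\ref{Vanishing} gives
\[
\Omega_\theta=\Omega(X)[u],\qquad du=-\eta .
\]
A closed Cartan $2$-form is a sum $\beta+fu$ with $f$ locally constant and
$d\beta=f\eta$. This is the curvature equation for a twisted line bundle on which
$S^1$ acts with weight $f$.

\subsection{Example: a gerbe that is not a reduction}
Let $T^2$ act on $\mathbb{C}^2$ by $(\lambda_1^2z_1,\lambda_2^2z_2)$, and let $N$
be the torus $|z_1|=|z_2|=1$. It is a regular level of a moment map, and
$[N/T^2]$ is the classifying stack of $(\Z/2)^2$.

The restriction map from $H^2_{T^2}(\mathbb{C}^2;\Z)$ is onto. By Corollary
\ref{Image}, every circle bundle with connection on $[N/T^2]$ is a reduction. But
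$H^3(B(\Z/2)^2;\Z)=\Z/2$, whereas $H^3_{T^2}(\mathbb{C}^2;\Z)=0$. So the
nontrivial flat gerbe on $[N/T^2]$ is not a reduction.

\subsection{Example: limits of the existence theorem}\label{Sharp}
\emph{The atlas may have to change.} Let $S^1$ act on $\mathbb{C}$ by rotations.
Take the atlas
\[
M=(\mathbb{C}\times\R)\sqcup(\R_{>0}\times S^2)\to[\mathbb{C}/S^1]
\]
given by the first coordinate. The associated groupoid is proper.

A faithful $L$ has a section that is nonzero in $A^*$ at $(0,0)$. So $L$ has
nonzero stalks at $(r,0)$ for small $r>0$, and hence along the sphere
$\{r\}\times S^2$. Over this sphere the groupoid is the pair groupoid. Therefore
$L$ restricts to a trivial bundle of positive rank, and $A$ restricts to $TS^2$.
Condition (b) now gives a nowhere vanishing $1$-form on $S^2$, which is
impossible.

\emph{Vector bundles do not suffice.} We use a monodromy trick familiar from
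proper groupoids with few representations; compare \cite{Tre}. The regular part of
the stack $[\mathfrak{su}_3/SU(3)]$ is $C\times[\ast/T]$, where $C$ is an open
Weyl chamber and $T$ is a maximal torus.

Remove two points from $C$, and attach a handle by identifying small punctured
discs around them in the usual way. On the factor $[\ast/T]$, glue by a hyperbolic
automorphism $\varphi\in GL_2(\Z)$ of $T$. The result is a proper differentiable
stack with connected regular part.

For a vector bundle on this stack, the weights of $T$ over the regular part form a
finite $\varphi$-invariant set. So they are all zero. By continuity, $T$ acts
trivially on the fibre at $0\in\mathfrak{su}_3$. This fibre cannot map
equivariantly onto $\mathfrak{su}_3^*$. Hence no atlas carries a faithful
invariance structure in which $L$ is a vector bundle.

\end{document}
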